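# Complete Probabilistic Abstractions with One Ghost Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Gaiser showed that finite stochastic games over arbitrary abstract domains bound the extremal reachability probabilities of a probabilistic program. We determine the best upper bounds such games can give, and show that they can be trivial for every domain. We then add one real ghost variable and ranking functions. The resulting abstractions are sound for all Borel objectives. For ω-regular objectives, each of the four bounds is attained exactly by an abstraction whose size does not depend on the state space. We also study how much of the work the ghost variable has to do.

## 1 Introduction

A method for abstracting infinite-state systems should never prove a false statement, and ideally every true statement should be provable with some finite abstraction. For non-probabilistic programs, frameworks with both properties have been known for a long time [10,19].

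Probabilistic programs with nondeterminism are commonly abstracted into stochastic games [18,25]. Player 1 resolves the choices of the program, and Player 2 those created by the abstraction. Esparza and Gaiser [12] freed this technique from predicate abstraction. By their main theorem, the four values of any *valid abstraction*, over any domain, enclose the minimal and the maximal probability of reaching a set of states. The theorem does not say how close the bounds can get, and it covers only reachability.

We show that the bounds may never get close. There is a program whose maximal reachability probability is 0.01, and for which every valid abstraction gives the upper bound 1. The reason is that a finite abstraction can exploit only boundedly many coin tosses (Theorem 4).

To remove this limit we extend configurations with a *credit* $x\in[0,1]$. Credit may be redistributed among the outcomes of a probabilistic choice as long as its expectation does not grow, and an outcome that receives credit 1 need not be analysed. Abstract states remain ordinary sets of configurations, and the game remains finite. Our main result (Theorem 2) strengthens the theorem of [12] in two ways:

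- The four bounds, corrected by the initial credit, hold for all Borel objectives. Reachability with zero credit gives back the theorem of [12].
- For every program and every ω-regular objective, each of the four bounds is *equal* to the true probability for some abstraction. It needs at most $n|\mathcal C|+1$ abstract states, where $n$ is the size of a deterministic parity automaton for the objective and $\mathcal C$ is the set of commands.

After related work and an example, Section 2 fixes notation for games. Section 3 defines the abstractions and states the main theorem. Section 4 asks what can be achieved with little or no credit. All proofs are given in full in the appendix.

**Related work.** Kattenbelt and Huth [17] extend game abstractions to PCTL. Sufficient conditions for the convergence of finite approximations appear in [2,13], and it is well known that abstraction can blur the drift of a random walk (see e.g. [6]). In contrast, Theorem 4 identifies the limit for every program, and Theorem 2 needs no condition on the program.

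The closest completeness results concern supermartingales. Majumdar and Sathiyanarayana [22] give complete rules for termination under demonic nondeterminism. Kura and Unno [21] give distribution-valued certificates that are complete for almost-sure ω-regular properties of Markov chains. Abate, Giacobbe, Ichtchenko and Roy [1] give scalar certificates for countable Markov chains that are complete in the almost-sure case, and complete up to an arbitrary $\varepsilon>0$ in the quantitative case. Our completeness result allows nondeterminism and has no $\varepsilon$, and the certificates behind it (Theorem 3) exist for all countable turn-based stochastic parity games. In exchange, our ranking functions depend on the credit and take ordinal values. We do not treat the uncountable state spaces considered in [1,21].

Several ingredients are borrowed. The rules for credit are those of the *error credits* of Aguirre et al. [3], which are related to stochastic invariants [9]. Recording the behaviour of ranking functions in a finite abstraction is due to Kesten and Pnueli [19], and our ranks are progress measures [11,20]. The betting game in the appendix and the proof of Lemma 2 adapt Martin's proof of Blackwell determinacy [23]. Similar games and measures exist for fixed-point equations over lattices [4,5,16]. The weakness of gamblers with discrete capital, which underlies Section 4, is also a theme of [7]. Our contribution is an abstraction framework in which these ideas yield exact completeness, together with the results of Section 4.

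### 1.1 An example

A gambler starts with capital 0.01. At each step she may halve her bet, play a fair round, or withdraw 0.5.

```
    rational cap = 0.01, bet = 0.01;
A1: true         -> 1:(bet' = bet/2);
A2: (bet <= cap) & (cap <= 1-bet)
                 -> 0.5:(cap' = cap+bet) + 0.5:(cap' = cap-bet);
A3: (cap >= 0.5) -> 1:(cap' = cap-0.5);
reach: (cap = 1)
```

She succeeds if she reaches capital 1 or withdraws infinitely often. By repeating A2 she succeeds with probability 0.01, and we would like to prove that she cannot do better.

The framework of [12] cannot express the second way of succeeding. It also fails on the first: whatever the domain, the widening and the number of abstract states, the upper bound is 1 (Theorem 6). Once the abstraction is fixed, the gambler can make her bets too small for it to follow.

### 1.2 Constructing an exact abstraction

With credit, a single abstract state from the domain of polyhedra suffices:
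$$s:\qquad 0\le \mathit{cap}<x<1,\quad \mathit{bet}>0 .$$
Let $y=x-\mathit{cap}$ be the surplus, and let $\rho=\lceil 2(1+\mathit{cap})/y\rceil$. We update the credit as follows.

- A1 leaves $x$, and hence $\rho$, unchanged.
- A2 gives the outcome with capital $\mathit{cap}'$ the credit $\min\{1,\ \mathit{cap}'+y(1+\mathit{cap}')/(1+\mathit{cap})\}$. The two credits average to at most $x$. An outcome with credit 1 is *written off*. Any other outcome lies in $s$ and has the same $\rho$.
- A3 subtracts 0.5 from $x$. The surplus is unchanged, so $\rho$ decreases.

No configuration of $s$ has capital 1. A play of the abstract game with infinitely many withdrawals would decrease $\rho$ forever, and so it is discarded. The game therefore has value 0. The write-offs have probability at most the initial credit, which can be any number between 0.01 and 1. Taking the infimum gives the exact bound 0.01.

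## 2 Stochastic Parity Games

We collect the notions on games used below. For background see [8,24].

**Definition 1.** A *stochastic parity game* consists of

- a countable set $Z=Z_{\max}\uplus Z_{\min}$ of positions, owned by the players Max and Min;
- a priority map $\pi:Z\to\{0,\dots,d\}$;
- for every position, a nonempty countable set of *moves*. A move is a finite or countable family $(p_i,z_i)_i$ with $z_i\in Z$, $p_i>0$ and $\sum_i p_i=1$.

The owner of the current position picks a move, an index $i$ is drawn with probability $p_i$, and the play continues at $z_i$. A strategy picks a move as a function of the history. A play is *odd* if the least priority occurring infinitely often is odd, and *even* otherwise. We set
$$b(z)=\inf_{\text{Min}}\ \sup_{\text{Max}}\ \Pr\nolimits_z(\text{the play is odd}).$$

Markov decision processes and Markov chains are special cases. We need the following classical result on games without chance ([11]; see [14] for graphs of arbitrary size).

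**Theorem 1.** *Let two players move on a directed graph of any cardinality, without dead ends, whose vertices carry finitely many priorities. One player wins the even plays, the other the odd plays. Then every vertex is winning for one of them, and each player has a memoryless strategy that wins from all vertices winning for that player.*

## 3 Abstractions with Credit

We use the programs of [12], with more general objectives.

**Definition 2.** A *nondeterministic probabilistic program* (NPP) has a set $\Sigma$ of configurations, an initial configuration $\sigma_0$, and a finite set $\mathcal C$ of commands
$$A\;=\;g\to p_1:c_1+\dots+p_m:c_m .$$
Here $g$ is the set of configurations that *enable* $A$, the $c_i$ map configurations to configurations, and the $p_i$ are positive with sum 1. Executing $A$ with outcome $i$ emits the letter $(A,i)$. Let $\Lambda$ be the finite set of letters.

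**Definition 3.** An *objective* consists of a set $F\subseteq\Sigma\setminus\{\sigma_0\}$ of final configurations and a Borel set $W\subseteq\Lambda^\omega$. Runs start at $\sigma_0$ and stop on reaching $F$. We identify a run with the word it emits, and write $\sigma_w$ for the last configuration of a finite run $w$. A run is *successful* if it reaches $F$, or is infinite and belongs to $W$. A *scheduler* chooses an enabled command after every finite run that has not stopped. We denote by $\mathrm{Pr}^+$ and $\mathrm{Pr}^-$ the supremum and the infimum, over all schedulers, of the probability of success.

Only configurations that occur in runs matter, so from now on $\Sigma$ is the countable set of these. As in [12], we assume that each of them is final or enables a command. Randomized schedulers are mixtures of deterministic ones and give the same two values. For $W=\emptyset$ we obtain the reachability problem of [12].

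### 3.1 Abstracting NPPs with Credit

Let $D^\sharp$ be any abstract domain whose concretization $\gamma$ yields subsets of $\Sigma\times[0,1]$.

**Definition 4.** An *arena* has a finite set $S$ of abstract states, a start state $s_0\in S$, a finite index set $J$, and three sinks: $\odot$ (success), $\otimes$ (rejection) and $\oslash$ (write-off).

- Every $s\in S$ is labelled by an element of $D^\sharp$, whose concretization we denote by $\gamma(s)$.
- Every $s\in S$ has a set of *proposals*, contained in $\mathcal C\cup\{\odot\}$.
- Every proposal at $s$ has a finite nonempty set of *answers*. An answer is $\odot$, $\otimes$ or, if the proposal is a command with $m$ outcomes, a *probabilistic node* $t$. Such a node has for each $i\le m$ a target $t_i\in S\cup\{\oslash\}$ and a mark $\mu_i:J\to\{<,\le,?\}$.

In each round Player 1 makes a proposal and Player 2 answers. If a command $A$ is answered by a node $t$, then with probability $p_i$ the letter $(A,i)$ and the mark $\mu_i$ are emitted, and the play moves to $t_i$. A play ends at a sink or at a state without proposals.

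**Definition 5.** A *credit abstraction* $\mathcal G$ is an arena together with ordinal-valued functions $\rho_j(s,\sigma,x)$, $j\in J$, such that $\gamma(s_0)$ contains some pair $(\sigma_0,x)$, and the following holds for all $s\in S$ and $(\sigma,x)\in\gamma(s)$.

1. If $\sigma\in F$, then $\odot$ is a proposal at $s$, and $\odot$ is an answer to every proposal at $s$.

   (\* If the run may have stopped, Player 2 can say so. \*)

2. If $\sigma\notin F$, then every command enabled by $\sigma$ is a proposal at $s$, and $\otimes$ is an answer to every other proposal at $s$.

   (\* Player 2 can reject whatever $\sigma$ cannot do. \*)

3. If $\sigma\notin F$ enables $A$, then there are a probabilistic node $t$ answering $A$ at $s$ and numbers $x_1,\dots,x_m\in[0,1]$ with $\sum_i p_ix_i\le x$, such that for every $i$ either

   (a) $t_i=\oslash$ and $x_i=1$, or

   (b) $t_i\in S$, $(c_i(\sigma),x_i)\in\gamma(t_i)$, and $\rho_j(t_i,c_i(\sigma),x_i)\ \mu_i(j)\ \rho_j(s,\sigma,x)$ for all $j$ with $\mu_i(j)\in\{<,\le\}$.

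   (\* Every outcome is paid for or tracked, and the marks are truthful. \*)

The *cost* of $\mathcal G$ is $e=\inf\{x\mid(\sigma_0,x)\in\gamma(s_0)\}$. We call $\mathcal G$ *credit-free* if every $\gamma(s)$ is contained in $\Sigma\times\{0\}$.

A play is *void* if it ends in $\oslash$, or if for some $j$ the $j$-th component of its marks is $<$ infinitely often and $?$ only finitely often.

**Definition 6.** Let $\kappa=\kappa_1\kappa_2\in\{++,+-,-+,--\}$. In the game $\kappa$, Player $i$ maximizes the expected payoff if $\kappa_i=+$ and minimizes it if $\kappa_i=-$.

- A play ending in $\otimes$ counts against Player 1. It pays 0 if $\kappa_1=+$, and 1 otherwise.
- A void play counts against Player 2. It pays 0 if $\kappa_2=+$, and 1 otherwise.
- Any other play pays 1 if it ends in $\odot$ or emits an infinite word of $W$, and 0 otherwise.

The value $\mathrm{val}^\kappa$ is obtained by optimizing over deterministic history-dependent strategies, with Player 1 as the outer quantifier.

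If $W$ is ω-regular, these are finite stochastic games with ω-regular conditions. Their values are unaffected by randomization, and are computable when the probabilities are rational [8]. Our main result is the following.

**Theorem 2.** *Let an NPP and an objective $(F,W)$ be given.*

*(a) Every credit abstraction, over any domain, satisfies*
$$\mathrm{Pr}^-\in[\mathrm{val}^{--}-e,\ \mathrm{val}^{-+}+e]\quad\text{and}\quad \mathrm{Pr}^+\in[\mathrm{val}^{+-}-e,\ \mathrm{val}^{++}+e].$$

*(b) Let $W$ be recognized by a deterministic parity automaton with $n$ states and priorities in $\{0,\dots,d\}$. For each of the four endpoints there is a credit abstraction, over a suitable domain, for which this endpoint equals the probability it bounds. It has at most $n|\mathcal C|+1$ abstract states and at most $\lfloor d/2\rfloor+1$ ranking functions.*

*Proof (Sketch; see the appendix).* For (a), Player 2 follows a concrete run and its credit. The credit is a supermartingale, which bounds the probability of $\oslash$, and the ranks exclude infinite void plays. For (b), we apply Theorem 3 below to the product of the program and the automaton. The abstract states group the elements of the certificate by automaton state and, if $\kappa_1\ne\kappa_2$, by the command to be played. ∎

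A valid abstraction in the sense of [12] is a credit-free abstraction with $J=\emptyset$, up to one detail: there Player 2 rejects the proposal $\odot$ by a self-loop, and here by $\otimes$. For $W=\emptyset$ this change leaves three values untouched and can only raise $\mathrm{val}^{--}$. So part (a) implies the main theorem of [12].

### 3.2 Certificates for Constructing Exact Abstractions

Part (b) rests on a proof rule for the games of Definition 1.

**Definition 7.** Let $I\subseteq Z\times[0,1)$, and let $\rho_j$ be an ordinal-valued function on $I$ for each odd $j\le d$. A move $(p_i,z_i)_i$ of $z$ is *covered* at $(z,x)\in I$ if there are $x_i\in[0,1]$ with $\sum_i p_ix_i\le x$ such that, for every $i$ with $x_i<1$,

- $(z_i,x_i)\in I$, and
- $\rho_j(z_i,x_i)\le\rho_j(z,x)$ for all odd $j\le\pi(z)$, with strict inequality if $j=\pi(z)$.

We call $(I,\rho)$ a *certificate* if at every $(z,x)\in I$ all moves are covered when $z\in Z_{\max}$, and some move is covered when $z\in Z_{\min}$.

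**Theorem 3.** *Every certificate satisfies $b(z)\le x$ for all $(z,x)\in I$. Every stochastic parity game has a certificate that contains all pairs $(z,x)$ with $b(z)<x<1$.*

Thus a single certificate proves the optimal upper bound at all positions.

Ordinals, or something of similar strength, are unavoidable once nondeterminism is present. For computable NPPs, even without probabilistic choices, the statement "no run executes $A$ infinitely often" is $\Pi^1_1$-complete [15]. The existence of real-valued functions on configurations that satisfy arithmetical conditions is a $\Sigma^1_1$ statement. So no rule of that form is both sound and complete.

## 4 Refining Abstractions: How Much Credit Is Needed

In Section 1.2 the credit carries the whole probability, and the game has value 0. One might hope to do without credit, or with very little, by refining the arena. We examine when this is possible.

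### 4.1 No Credit

Let $W=\emptyset$. Lower bounds pose no problem, since unrolling the program to increasing depth performs value iteration.

For upper bounds, imagine that an adversary who wants to reach $F$ selects the outcome of every probabilistic choice, except that a referee may demand an honest toss at most $k$ times. Formally, fix $\kappa_1$, and let $\operatorname{opt}$ be $\max$ if $\kappa_1=+$ and $\min$ otherwise. Put $u_{-1}=1$. For $k\ge0$, let $u_k:\Sigma\to[0,1]$ be the least function that equals 1 on $F$ and elsewhere satisfies
$$u_k(\sigma)=\operatorname*{opt}_{A\text{ enabled by }\sigma}\ \min\Big\{\max_i u_k(c_i(\sigma)),\ \sum_i p_i\,u_{k-1}(c_i(\sigma))\Big\}.\tag{1}$$

**Theorem 4.** *For $W=\emptyset$, the infimum of $\mathrm{val}^{\kappa_1+}$ over all credit-free abstractions, over all domains, is $\lim_{k\to\infty}u_k(\sigma_0)$. The same holds for the valid abstractions of [12].*

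For instance, take a random walk on $\mathbb N$ that starts at 1 and drifts away from $F=\{0\}$. Every $u_k$ is constantly 1. So both upper bounds are always 1, however strong the drift.

### 4.2 Little Credit

For the two inner bounds, an arbitrarily small credit combined with unrolling is enough.

**Theorem 5.** *Let $W$ be ω-regular, $\kappa\in\{+-,-+\}$ and $\varepsilon>0$. There is a credit abstraction with $e\le\varepsilon$ and $|\mathrm{val}^\kappa-\mathrm{Pr}^{\kappa_1}|\le\varepsilon$.*

For programs without nondeterminism we have $\mathrm{Pr}^+=\mathrm{Pr}^-$, so the theorem approximates their probability from both sides. It does not extend to $\kappa=++$.

**Theorem 6.** *For the program of Section 1.1, with $F$ given by $\mathit{cap}=1$ and any $W$, every credit abstraction satisfies $\mathrm{val}^{++}\ge1-100e$.*

The upper bound $\mathrm{val}^{++}+e$ is therefore at least $1-99e$. It equals 0.01 only if $e=0.01$, so the division of labour in Section 1.2 is forced.

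## 5 Conclusions

Without credit, finite game abstractions prove the same upper bounds, in the limit, as an analysis that treats all but boundedly many coin tosses as adversarial. One ghost variable and ranking functions make them exact for all ω-regular objectives, for both extremal probabilities, and from both sides.

Like the results of [10,19], Theorem 2(b) is an existence statement. The domain depends on the program, and each bound uses its own abstraction. We give no algorithm for finding it. Since the constraint on credits is linear, relational domains such as polyhedra are natural candidates for such a search.

## Appendix

The following notation lets us treat the four games together. Fix $\kappa$.

- If $\kappa_2=+$, a run is *bad* if it is successful, the *loss* of a play is its payoff, and we put $\ell=\mathrm{val}^\kappa$ and $\beta=\mathrm{Pr}^{\kappa_1}$.
- If $\kappa_2=-$, a run is *bad* if it is unsuccessful, the *loss* is one minus the payoff, and we put $\ell=1-\mathrm{val}^\kappa$ and $\beta=1-\mathrm{Pr}^{\kappa_1}$.

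Player 2 always maximizes the expected loss, and void plays have loss 0. Two cases remain.

| Case | Player 1 | Loss of $\otimes$ | $\beta$ |
|---|---|---|---|
| *outer*: $\kappa_1=\kappa_2$ | maximizes the loss | 0 | $\sup_\phi\Pr_\phi(\text{bad})$ |
| *inner*: $\kappa_1\ne\kappa_2$ | minimizes the loss | 1 | $\inf_\phi\Pr_\phi(\text{bad})$ |

Theorem 2 says that $\beta\le\ell+e$ always holds, and that equality can be achieved for ω-regular $W$. We begin with the lemma behind the inequality.

**Lemma 1.** *If $\mathcal G$ is a credit abstraction and $(\sigma_0,x_0)\in\gamma(s_0)$, then $\beta\le\ell+x_0$.*

*Proof.* Fix a witness $(t,x_1,\dots,x_m)$ for every instance of condition 3. We assign to each finite run $w$ a *shadow* $(s_w,x_w)$, which is either $(\oslash,1)$ or satisfies $(\sigma_w,x_w)\in\gamma(s_w)$.

- The empty run has shadow $(s_0,x_0)$.
- If $s_w\ne\oslash$, the run $w(A,i)$ has the shadow $(t_i,x_i)$ given by the witness for $s_w,\sigma_w,x_w,A$.
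- If $s_w=\oslash$, all extensions of $w$ have shadow $(\oslash,1)$.

Let $X_n$ be the credit in the shadow after $n$ steps, kept constant once the run stops. Under every scheduler, $X_n$ is a nonnegative supermartingale. So the shadow has reached $\oslash$ by step $n$ with probability at most $\mathbb E X_n\le x_0$. Hence it ever reaches $\oslash$ with probability at most $x_0$.

Define a strategy $\psi$ of Player 2 as follows, where $w$ is the word emitted so far. If $\sigma_w\in F$, she answers $\odot$. Otherwise she answers a command enabled by $\sigma_w$ with the node of its witness, and any other proposal with $\otimes$. By induction, $w$ is a run and the play is at $s_w$, so conditions 1–3 provide these answers. Against $\psi$ the history is determined by $w$, and a strategy $\phi_1$ of Player 1 amounts to a choice of proposals $\phi_1(w)$.

Say that a scheduler $\phi$ *agrees* with $\phi_1$ if $\phi(w)=\phi_1(w)$ whenever $s_w\ne\oslash$, $\sigma_w\notin F$, and $\phi_1(w)$ is a command enabled by $\sigma_w$. For such a pair, generate the run and the play with the same random outcomes.

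Suppose the play ends neither in $\otimes$ nor in $\oslash$. Then either it ends in $\odot$ and the run reaches $F$, or both are infinite and emit the same word. In the second case the play is not void, because otherwise condition 3(b) would give an infinite descending sequence of ordinals. In both cases the loss is 1 exactly if the run is bad. Therefore
$$\Pr\nolimits_\phi(\text{bad})\le\mathbb E_{\phi_1,\psi}(\text{loss})+x_0,\tag{2}$$
provided that $\otimes$ has loss 1 or is never reached.

In the outer case, take any $\phi$. Let $\phi_1$ copy it, and propose $\odot$ when the run has stopped. Then $\otimes$ is never reached, and (2) gives $\Pr_\phi(\text{bad})\le\ell+x_0$. Take the supremum over $\phi$.

In the inner case, take any $\phi_1$ and a scheduler that agrees with it. Since $\otimes$ has loss 1, (2) gives $\beta\le\sup_{\phi_2}\mathbb E_{\phi_1,\phi_2}(\text{loss})+x_0$. Take the infimum over $\phi_1$. ∎

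### Proof of Theorem 3

Let $(I,\rho)$ be a certificate and $(z,x)\in I$. Min plays covered moves and updates the credit as in Definition 7. If the credit reaches 1, it stays there and Min plays arbitrarily. The credit is a nonnegative supermartingale, so this happens with probability at most $x$.

Consider a play on which it does not happen, and let $j$ be the least priority occurring infinitely often. If $j$ were odd, then from some point on $\rho_j$ would never increase and would decrease infinitely often. So the play is even, and $b(z)\le x$.

For the second claim we use a *betting game* without chance, played by Bettor and Opponent. A round from $(z,x)\in Z\times[0,1)$ has three steps:

1. A move $(p_i,z_i)_i$ of $z$ is chosen, by Opponent if $z\in Z_{\max}$ and by Bettor otherwise.
2. Bettor chooses *stakes* $x_i\in[0,1]$ with $\sum_i p_ix_i\le x$.
3. Opponent chooses $i$, and the game continues from $(z_i,x_i)$.

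All vertices of this round have priority $\pi(z)$. The vertices $(z,1)$ have priority 0 and only a self-loop. Bettor wins the even plays. Theorem 1 applies to this game.

**Lemma 2.** *If Opponent wins from $(z,x)$, then $b(z)\ge x$.*

*Proof.* Let $\tau$ be Opponent's memoryless winning strategy, and $L$ the set of pairs from which he wins. Rounds that follow $\tau$ lead from $L$ to $L$, and all pairs in $L$ have credit below 1.

Consider $(z',x')\in L$ and a move $(p_i,z_i)_i$ of $z'$, which is the move chosen by $\tau$ if $z'\in Z_{\max}$. Let $Y_i$ be the set of $i$-th entries of those stakes to which $\tau$ replies with $i$. Put $y_i=\sup Y_i$, with $\sup\emptyset=0$. We claim that
$$\sum_i p_iy_i\ge x'.\tag{3}$$
Otherwise $\eta=x'-\sum_ip_iy_i$ is positive, and $x_i=\min\{1,y_i+\eta\}$ are legal stakes. Let $i$ be the reply of $\tau$. Then $x_i<1$, so $y_i+\eta=x_i\in Y_i$, a contradiction.

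Fix $\varepsilon>0$. In the stochastic game, Max keeps a number $X_n$, starting with $X_0=x$. Until he gives up, the current position paired with $X_n$ lies in $L$, and he moves as $\tau$ does there. Suppose that the move in step $n$, whoever chose it, has outcome $i$.

- If $Y_i\ne\emptyset$, Max picks $X_{n+1}\in Y_i$ with $X_{n+1}\ge y_i-\varepsilon2^{-n-1}$.
- If $Y_i=\emptyset$, he gives up: all later numbers are 0, and he plays arbitrarily.

By (3), against every strategy of Min we have $\mathbb EX_{n+1}\ge\mathbb EX_n-\varepsilon2^{-n-1}$, and so $\mathbb EX_n\ge x-\varepsilon$ for all $n$. Since $X_n\le1$, Max has not given up after $n$ steps with probability at least $x-\varepsilon$. These events decrease with $n$, so with probability at least $x-\varepsilon$ he never gives up. In that case the positions and the numbers $X_n$ come from a play of the betting game that follows $\tau$, and the play is odd. Hence $b(z)\ge x-\varepsilon$. ∎

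Let $I$ be the set of pairs $(z,x)$ with $x<1$ from which Bettor wins. By Theorem 1 and Lemma 2, it contains all pairs with $b(z)<x<1$. Fix Bettor's memoryless winning strategy. For $v,v'\in I$, write $v\to v'$ if a round following this strategy can lead from $v$ to $v'$. Every infinite $\to$-path is even.

For odd $j$, write $v\succ_jv'$ if there is a path $v=v_0\to\dots\to v_k=v'$ with $k\ge1$ such that the least priority among $v_0,\dots,v_{k-1}$ is $j$. An infinite $\succ_j$-chain would give an odd path. So we can define by well-founded recursion
$$\rho_j(v)=\sup\{\rho_j(v')+1\mid v\succ_jv'\}.$$

Let $v\to v'$, where $v$ has priority at least $j$. Then $v'\succ_jv''$ implies $v\succ_jv''$, so $\rho_j(v')\le\rho_j(v)$. If $v$ has priority exactly $j$, then $v\succ_jv'$ and the inequality is strict. Bettor's strategy never leaves her winning region. Its stakes therefore cover all moves at positions of Max, and the move it chooses at positions of Min. ∎

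### Proof of Theorem 2

Part (a) follows from Lemma 1 by taking the infimum over $x_0$.

For (b), let the automaton have states $Q$, initial state $q_0$, transition function $\Delta$ and priorities $\pi$. It accepts if the least priority seen infinitely often is even. Put $\pi'=\pi+1$ if $\kappa_2=+$, and $\pi'=\pi$ otherwise.

*The product game.* Its positions are the pairs $(\sigma,q)\in\Sigma\times Q$. All belong to Max in the outer case, and all to Min in the inner case.

- If $\sigma\notin F$, the priority is $\pi'(q)$. Each enabled command $A$ gives a move, which leads to $(c_i(\sigma),\Delta(q,(A,i)))$ with probability $p_i$.
- If $\sigma\in F$, the only move is a self-loop. The priority is 1 if $\kappa_2=+$, and 0 otherwise.

Odd plays correspond to bad runs, so $b(\sigma_0,q_0)=\beta$. Let $(I,\rho)$ be the certificate of Theorem 3. Its index set $J$ consists of the $\lfloor d/2\rfloor+1$ odd numbers up to $d+1$. If $\kappa_2=+$, then $b=1$ at final configurations, so none of them occurs in $I$.

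*The abstract states.* There is a state $s_\top$ with $\gamma(s_\top)=\Sigma\times[0,1]$ and all ranks 0. For each $q\in Q$ we add the following states, which we call *$q$-states*.

- In the outer case there is one, with concretization $I_q=\{(\sigma,x)\mid((\sigma,q),x)\in I\}$. All proposals at this state are called *regular*.
- In the inner case there is one for each command $A$. It contains those $(\sigma,x)\in I_q$ for which $\sigma\in F$, or $A$ is enabled and its move is covered. Only the proposal $A$ is called *regular* at this state.

In both cases the $q$-states together contain all of $I_q$. Their ranks are $\rho_j((\sigma,q),x)$. There are at most $n|\mathcal C|+1$ states, and any domain that represents these sets will do.

*The answers.* Every state has all proposals in $\mathcal C\cup\{\odot\}$. A regular proposal $a$ at a $q$-state has these answers:

- $\odot$, if $\kappa_2=-$;
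- $\otimes$, in the outer case;
- if $a$ is a command, all nodes in which each $t_i$ is $\oslash$ or a $\Delta(q,(a,i))$-state, and $\mu_i(j)$ is $\le$, $<$ or $?$ according to whether $j$ is less than, equal to or greater than $\pi'(q)$.

Every other proposal, including those at $s_\top$, is answered by $\odot$, by $\otimes$ and, if it is a command, by the node with all targets $s_\top$ and all marks $?$.

*Validity.* Condition 1 holds because a $q$-state contains final configurations only if $\kappa_2=-$. Condition 2 holds because the only proposals without the answer $\otimes$ are the regular ones of the inner case, and these are enabled by all nonfinal configurations of their state. Condition 3 holds for regular proposals because their moves are covered, where we choose $t_i=\oslash$ exactly if $x_i=1$. For the other proposals it holds with $x_i=x$.

*The loss.* We claim:

(∗) Suppose a play is at a $q$-state, where $q$ is the state of the automaton after the word emitted so far. If all later proposals are regular, the play has loss 0.

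Indeed, every sink the play can reach has loss 0. If the play is infinite, its states follow the run of the automaton. Let $j$ be the least value of $\pi'$ seen infinitely often. If $j$ is odd, the $j$-th mark is eventually never $?$ and is infinitely often $<$, so the play is void. If $j$ is even, the emitted word lies outside $W$ when $\kappa_2=+$ and inside $W$ when $\kappa_2=-$. In all cases the loss is 0.

*The start state.* Suppose $\beta<1$. Then $I_{q_0}$ contains $(\sigma_0,x)$ for all $x\in(\beta,1)$. There are finitely many $q_0$-states, so one of them contains such pairs with $x$ arbitrarily close to $\beta$. Take it as $s_0$, so that $e\le\beta$. Player 1 must make regular proposals in the outer case, and can do so in the inner case. By (∗), $\ell=0$.

If $\beta=1$, take $s_0=s_\top$, so that $e=0$ and $\ell\le1$. In both cases $\ell+e\le\beta$, and part (a) gives equality. ∎

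### Proof of Theorem 4

We use the function $h(y)=1+2y-y^2$, which increases from 1 to 2 on $[0,1]$. It satisfies $h(y')=h(y)+2(1-y)(y'-y)-(y'-y)^2$. Hence, for $y,y_i\in[0,1]$,
$$\sum_ip_iy_i\le y\quad\Longrightarrow\quad\sum_ip_ih(y_i)\le h(y)-\sum_ip_i(y_i-y)^2.\tag{4}$$

Call $f:\Sigma\to[0,1]$ a *finite bound* if it has finite range, equals 1 on $F$, and elsewhere satisfies
$$f(\sigma)\ge\operatorname*{opt}_{A\text{ enabled by }\sigma}\sum_ip_if(c_i(\sigma)).\tag{5}$$

*Step 1: the infimum in the theorem equals the infimum of $f(\sigma_0)$ over all finite bounds.*

Since $W=\emptyset$ and $\kappa_2=+$, the game is a finite reachability game. Its target is $\odot$, together with $\otimes$ if $\kappa_1=-$. Let $r(s)$ be its value from $s$. It is standard that $r$ is the least fixed point of the monotone equations
$$r(s)=\operatorname*{opt}_{\text{proposals }a}\ \max_{\text{answers }t\text{ to }a}r(t).$$
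Here a sink has its payoff as value, a probabilistic node has value $\sum_ip_ir(t_i)$, and a state without proposals has value 0.

Given a credit-free abstraction, put $f(\sigma)=\min(\{1\}\cup\{r(s)\mid(\sigma,0)\in\gamma(s)\})$. Then $f$ has finite range, $f(\sigma_0)\le r(s_0)$, and $f=1$ on $F$ by condition 1.

To check (5) we may assume $f(\sigma)=r(s)<1$ with $(\sigma,0)\in\gamma(s)$. For each enabled $A$, condition 3 yields an answer $t$ with all $x_i=0$, and so $r(t)\ge\sum_ip_if(c_i(\sigma))$. This proves (5) if $\kappa_1=+$. If $\kappa_1=-$, an optimal proposal at $s$ cannot have the answer $\otimes$, since $r(s)<1$. By condition 2 it is an enabled command, and (5) follows again.

Conversely, let $f$ be a finite bound. Partition $\Sigma$ into finitely many classes as follows. The set $F$ is one class. Two other configurations are equivalent if they have the same value of $f$, enable the same commands, and have the same values $f(c_i(\cdot))$ for all outcomes of these commands.

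Take the classes, with credit 0, as abstract states, and start at the class of $\sigma_0$. The class $F$ has only the proposal $\odot$, with answer $\odot$. Any other class has its enabled commands as proposals. The answers to such a command are the nodes with targets $[c_1(\sigma)],\dots,[c_m(\sigma)]$, for $\sigma$ in the class. This is a credit-free abstraction with $J=\emptyset$. By (5), $f$ is a pre-fixed point of its equations, so $r(s_0)\le f(\sigma_0)$.

The definition in [12] also requires the start state to be the abstraction of $\{\sigma_0\}$, and the subsets picked by Player 2 to be abstract states. To meet it, work over the powerset domain, and add as states $\{\sigma_0\}$ and the parts obtained by splitting each class according to the classes of all successors. Give them proposals and answers by the same rule. Then $f$ is still a pre-fixed point.

*Step 2: every $u_k$ is a finite bound.*

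Let $T_k$ be the monotone continuous operator whose least fixed point defines $u_k$ in (1). Induction on $k$ gives $u_k\le u_{k-1}$. So both arguments of the minimum in (1) are at least $\sum_ip_iu_k(c_i(\sigma))$, which proves (5).

If $u_{k-1}$ has finite range, then the sums in (1), together with 0 and 1, form a finite set. All iterates $T_k^n(0)$ take values in this set, and so does their supremum $u_k$.

*Step 3: $\lim_ku_k\le f$ for every finite bound $f$.*

Choose $\delta\in(0,1]$ such that distinct values of $f$ differ by at least $\delta$. Let $p$ be the least probability in the program, and put
$$\theta=1-p\delta^2/2,\qquad g_k=\min\{1,\ f+\theta^{k+1}h(f)\}.$$
We show $u_k\le g_k$ by induction, starting from $g_{-1}=1$. It suffices to prove $T_kg_k\le g_k$, which is clear on $F$.

Let $\sigma\notin F$, and let $A$ be an enabled command with $\sum_ip_if(c_i(\sigma))\le f(\sigma)$. By (5), every enabled command qualifies if $\kappa_1=+$, and at least one does if $\kappa_1=-$. There are two cases.

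- If $f(c_i(\sigma))\le f(\sigma)$ for all $i$, then $\max_ig_k(c_i(\sigma))\le g_k(\sigma)$, because $h$ is increasing.
- Otherwise some $f(c_i(\sigma))$ exceeds $f(\sigma)$ by at least $\delta$. By (4) and $h\le2$,
$$\sum_ip_ih(f(c_i(\sigma)))\le h(f(\sigma))-p\delta^2\le\theta\,h(f(\sigma)).$$
With $u_{k-1}\le g_{k-1}$ this gives $\sum_ip_iu_{k-1}(c_i(\sigma))\le g_k(\sigma)$.

In both cases the term of $A$ in $T_kg_k(\sigma)$ is at most $g_k(\sigma)$. Hence $u_k\le f+2\theta^{k+1}$. The three steps together prove the theorem. ∎

### Proof of Theorem 5

We are in the inner case. Assume $\varepsilon<1$, put $\eta=\varepsilon/2$, and choose a scheduler $\phi$ with $\Pr_\phi(\text{bad})\le\beta+\eta$. Let $B_N$ be the conditional probability under $\phi$ of a bad run, given the first $N$ steps. By Lévy's zero-one law, $B_N$ converges almost surely to the indicator of the bad runs. So there is $N\ge1$ with
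$$\Pr\nolimits_\phi(B_N\ge\eta)\le\beta+2\eta .$$

We extend the arena from the proof of Theorem 2. For each run $w$ of length less than $N$, add a state $s_w$ with $\gamma(s_w)=\{(\sigma_w,\eta)\}$ and ranks 0. For a run $w$ of length $N$ that leads the automaton to $q$, let $s_w$ be a $q$-state containing $(\sigma_w,\eta)$ if there is one, and $s_\top$ otherwise.

A new state $s_w$ with $\sigma_w\in F$ has only the proposal $\odot$, with answer $\odot$. Any other new state has the enabled commands as proposals. The only answer to $A$ is the node with targets $s_{w(A,i)}$ and marks $?$. Starting at the state of the empty run, we obtain a credit abstraction of cost $\eta$.

Let Player 1 follow $\phi$ for $N$ rounds, proposing $\odot$ if the run stops earlier, and make regular proposals at $q$-states. Suppose $B_N<\eta$. If the run stopped before step $N$, it is not bad, and the loss is 0. Otherwise $b(\sigma_w,q)\le B_N<\eta$, so $s_w$ is a $q$-state, and the loss is 0 by (∗).

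Hence $\ell\le\beta+2\eta$. Lemma 1 gives $\ell\ge\beta-\eta$. ∎

### Proof of Theorem 6

Let $r(s)$ be the largest probability with which the two players together can reach $\odot$ from $s$, and put $r(\oslash)=0$. Then $\mathrm{val}^{++}\ge r(s_0)$. Choose $\delta>0$ such that distinct values of $r$ differ by at least $\delta$.

Fix $(\sigma_0,x_0)\in\gamma(s_0)$ and $N\in\mathbb N$, and put $\lambda=0.01\cdot2^{-N}$. Consider the scheduler that executes A1 $N$ times, then A2 while $0<\mathit{cap}<1$, and then A1 forever if $\mathit{cap}=0$. The capital is always a multiple of $\lambda$, and so is 1, so A2 is enabled when required. The capital performs a fair random walk and reaches 1 with probability 0.01.

Let $C_n$ be the capital after $n$ steps. Using the shadows of Lemma 1, let $X_n$ be the credit and $R_n$ the value of $r$ at the abstract state. All three are kept constant once the run stops. Then $X_n$ and $R_n$ are supermartingales, and $C_n$ is a martingale whose steps have size at most $\lambda$.

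Write $\mathbb E_n$ for expectation given the first $n$ steps. Since $|R_{n+1}-R_n|$ is either 0 or at least $\delta$,
$$\begin{aligned}
\mathbb E_n[R_{n+1}C_{n+1}]&=C_n\,\mathbb E_n[R_{n+1}]+\mathbb E_n[(R_{n+1}-R_n)(C_{n+1}-C_n)]\\
&\le R_nC_n+\frac{\lambda}{\delta}\,\mathbb E_n[(R_{n+1}-R_n)^2].
\end{aligned}$$
Together with (4), this shows that
$$M_n=X_n+R_nC_n+\frac\lambda\delta\,h(R_n)$$
is a nonnegative supermartingale.

If $C_n=1$, then either the shadow is $(\oslash,1)$ and $X_n=1$, or $R_n=1$ by condition 1. In both cases $M_n\ge1$. Therefore
$$0.01=\lim_n\Pr(C_n=1)\le M_0\le x_0+0.01\,r(s_0)+2\lambda/\delta .$$
Letting $N\to\infty$ and taking the infimum over $x_0$ gives $r(s_0)\ge1-100e$. ∎
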